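# A STABLE RANK 2 BUNDLE ON A NON-HYPERELLIPTIC CURVE IS DETERMINED BY ITS THETA DIVISOR: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $C$ be a smooth connected complex projective curve of genus $g\ge 2$, and let
$$X=SU_C(2,2d)$$
parametrize semistable rank 2 bundles on $C$ with a fixed determinant of even degree. After a twist we may take this determinant to be $\omega_C$. For $g\ge 3$ the smooth points of $X$ are exactly the stable bundles [NR1]. The ample generator $\mathcal L$ of $\operatorname{Pic}X$ defines a map
$$\theta: X\longrightarrow \mathbf PH^0(\mathcal L)^*.$$
This paper gives a short proof of the following theorem of Brivio and Verra [BV1].

**(0.1) THEOREM.** *If $C$ is not hyperelliptic, then*

*(1) $\theta$ is injective on $X$;*

*(2) the differential of $\theta$ is injective at every point of $X-\operatorname{Sing}X$.*

Before [BV1], Beauville had shown that $\theta$ has degree one for such a curve [B1]. The embedding property was known in genus 3, by Narasimhan and Ramanan [NR2], and for a general curve, by Laszlo [L]. The differential at the singular points, which is not part of (0.1), was later treated by van Geemen and Izadi [vGI]; see [B2] for a survey. The methods of [BV2] and [HH] work in higher rank and give generic injectivity on general curves of large genus. To my knowledge, [BV1] has remained the only proof of (0.1).

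The starting point is the description of $\theta$ in [B1]. It sends a bundle $\xi$ to the divisor
$$\Theta_\xi=\{e\in \operatorname{Pic}^0(C): h^0(\xi(e))>0\}\in|2\Theta|. \tag{0.2}$$
Brivio and Verra restrict $\Theta_\xi$ to the surfaces $t-C-C$, with $t\in\operatorname{Pic}^2(C)$. They obtain quadrics of rank at most 6, which determine $\xi$ up to a twofold ambiguity. This ambiguity defines a birational involution of $X\times \operatorname{Pic}^2(C)$. They bound its indeterminacy locus, using results of Lange and Narasimhan on maximal subbundles, and reduce to Beauville's theorem on the degree by a rigidity argument. Bielliptic curves need a separate discussion, and genus 3 is taken from [NR2].

Here the ambiguity is removed directly, for one bundle at a time. Let $\xi$ be stable and let $l\in\operatorname{Pic}^1(C)$ be general. The curve $l-C$ meets $\Theta_\xi$ in $2g$ points $l-p_i$. The proof has three steps.

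(i) The bundle $\xi$ is determined by the $p_i$ and a configuration $a$ of $2g$ points of $\mathbf P^1$.

(ii) For general $y\in C$, the values of an equation of $\Theta_\xi$ at the points $l+y-p_i-p_j$ factor as products $[a_i,a_j][b_i,b_j]$ of $2\times2$ determinants, where $b=b(y)$ is a second configuration. Hence $\Theta_\xi$ determines the unordered pair $\{a,b(y)\}$.

(iii) The configuration $a$ does not depend on $y$, whereas $b(y)$ does. Indeed, if $b(y)$ were constant, a count of degrees would produce a $g^1_2$.

The same argument over the dual numbers gives the statement on the differential. It treats all non-hyperelliptic curves together. It needs no involution, no rigidity lemma and no classification of special bundles, and it uses neither the degree of $\theta$ nor the case of genus 3.

Several ingredients come from earlier work. Step (i) is Tyurin's parametrization [T], which Alzati and Bolognesi [AB] relate to a linear projection of $\theta(X)$. The restriction to the surfaces $t-C-C$ and its twofold ambiguity are ideas of [BV1]. The determinant $\delta$ of Section 1 is the Plücker form of [BV2], and in degree 2 it is the polar form of the quadric of [BV1]. The dimension count in (2.1) is of the same kind as [BV1, (5.13), (5.14)]. What we need of all this is proved below. The new points are the use of the factorization in (ii), and step (iii).

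*Notations.* From now on $C$ is not hyperelliptic, so $g\geq 3$.

- Line bundles are written additively, and $\xi(m)=\xi\otimes m$. The fibre of $\xi$ at $x$ is $\xi_x$.
- $J=\operatorname{Pic}^0(C)$, and $\Theta\subset J$ is a symmetric theta divisor.
- $W_d$ and $W^1_d$ are the loci in $\operatorname{Pic}^d(C)$ where $h^0\ge1$ and $h^0\ge2$ respectively.
- $\Theta_L=W_{g-1}-L$ for $L\in \operatorname{Pic}^{g-1}(C)$. These are the translates of $\Theta$. They are irreducible and pairwise distinct.
- $R$ is either $\mathbf C$ or $\mathbf C[\epsilon]/(\epsilon^2)$, and $C_R=C\times\operatorname{Spec}R$. A bar denotes reduction modulo the maximal ideal of $R$.

## 1. Preliminaries: theta divisors, determinants and configurations

We first state the known facts that will be used.

**(1.1)** Let $\mathcal F$ be a vector bundle on $C\times S$ with $\chi=0$ on the fibres of $\pi:C\times S\to S$. Locally on $S$, the sheaf $R^1\pi_*\mathcal F$ is the cokernel of a square matrix. The determinant of this matrix defines a subscheme of $S$, which is independent of the choices and commutes with base change.

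Apply this to a family $\xi$ of semistable rank 2 bundles of determinant $\omega_C$, parametrized by a scheme $B$ and tensored with a Poincaré bundle. We obtain a subscheme $\Theta_\xi\subset J\times B$. By [R] and [B1], it is a family of divisors in $|2\Theta|$, and the resulting morphism $X\to|2\Theta|$ is $\theta$.

A non-stable point of $X$ is represented by $L\oplus(\omega_C-L)$ with $\deg L=g-1$, and its image is $\Theta_L+\Theta_{\omega_C-L}$. The tangent space of $X$ at a stable bundle is the space of its first order deformations with fixed determinant.

**(1.2)** If $\xi$ has rank 2 and determinant $\omega_C$, then $\xi^*\otimes\omega_C\cong\xi$. So for every line bundle $m$,
$$h^1(\xi(m))=h^0(\xi(-m)),\qquad h^0(\xi(m))=h^0(\xi(-m))+2\deg m .$$

**(1.3)** (Martens' theorem [ACGH, IV (5.1)].) Since $C$ is not hyperelliptic, $W^1_d$ is empty for $d\le2$, and $\dim W^1_d\le d-3$ for $3\le d\le g-1$.

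**(1.4) DEFINITION.** An *$R$-bundle* is a rank 2 vector bundle $\xi$ on $C_R$, with an isomorphism $\det\xi\cong\omega_C\otimes R$, such that $\bar\xi$ is stable.

Let $\xi$ be an $R$-bundle. Let $t$ be a line bundle on $C$ of degree $n\in\{1,2\}$ with $h^1(\bar\xi(t))=0$. Then $H^0(\xi(t))$ is free of rank $2n$ over $R$, with reduction $H^0(\bar\xi(t))$. Once a basis is chosen, the determinant of the evaluation map
$$H^0(\xi(t))\longrightarrow \bigoplus_{k=1}^n\xi(t)_{x_k},\qquad (x_k)\in C^n,$$
is a section
$$\delta_{\xi,t}\in H^0\big(C^n,\omega_C(2t)^{\boxtimes n}\big)\otimes R .$$
Put $\Omega=C$ if $n=1$, and $\Omega=C^2-\Delta$ if $n=2$, where $\Delta$ is the diagonal.

**(1.5) LEMMA.** *(1) Over $\Omega$, the zero scheme of $\delta_{\xi,t}$ is the pull-back of $\Theta_\xi$ by $(x_k)\mapsto t-\sum x_k$.*

*(2) Let $\xi'$ be another $R$-bundle with $h^1(\bar\xi'(t))=0$. If $\Theta_{\xi'}=\Theta_\xi$ and $\delta_{\bar\xi,t}\ne0$, then $\delta_{\xi',t}=u\,\delta_{\xi,t}$ for a unit $u\in R$.*

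*Proof.* On $\Omega$ we have the family of exact sequences
$$0\to\xi\big(t-\textstyle\sum x_k\big)\to\xi(t)\to\bigoplus\xi(t)_{x_k}\to0 .$$
So the evaluation map is a square matrix as in (1.1) for the family $\xi(t-\sum x_k)$. This gives (1).

In (2), the two sections have the same zero scheme over $\Omega$. Moreover $\delta_{\xi,t}$ is locally a non-zero-divisor, because its reduction is non-zero. Hence the two sections differ by a unit of $H^0(\mathcal O_\Omega)\otimes R$.

It remains to see that $H^0(\mathcal O_\Omega)=\mathbf C$. This is clear for $n=1$. For $n=2$, a regular function on $\Omega$ with a pole of order $m>0$ along $\Delta$ would give a non-zero section of $\mathcal O_\Delta(m\Delta)\cong\omega_C^{-m}$, which has negative degree. ∎

**(1.6) DEFINITION.** A *configuration* is a sequence $a=(a_1,\dots,a_{2g})$ in a free $R$-module of rank 2, with all $\bar a_i\neq0$. We write $a\sim b$ if some isomorphism of the ambient modules carries $Ra_i$ to $Rb_i$ for every $i$. The determinant of $a_i,a_j$ in a chosen basis is written $[a_i,a_j]$.

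For $R=\mathbf C$, this is projective equivalence of ordered sets of $2g$ points of $\mathbf P^1$, not necessarily distinct.

**(1.7) LEMMA.** *Let $a,b,a',b'$ be configurations in $R^2$, and let $u\in R$ be a unit such that*
$$[a'_i,a'_j][b'_i,b'_j]=u\,[a_i,a_j][b_i,b_j]\qquad\text{for all } i,j.$$
*If the tensors $\bar a_i\otimes\bar b_i$ span $\mathbf C^2\otimes\mathbf C^2$, then $a'\sim a$ or $a'\sim b$.*

*Proof.* Applying a matrix of determinant $u$ to $a$, we may assume $u=1$. Give $R^2\otimes R^2$ the non-degenerate symmetric form
$$\langle v\otimes w,\,v'\otimes w'\rangle=[v,v'][w,w'].$$
The two families $a_i\otimes b_i$ and $a'_i\otimes b'_i$ then have the same Gram matrix.

Four members of the first family form a basis. Their Gram matrix is invertible, so the corresponding members of the second family form a basis too. Let $\phi$ be the isometry carrying the first basis to the second. A vector is determined by its products with a basis, so $\phi(a_i\otimes b_i)=a'_i\otimes b'_i$ for all $i$.

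We have $\det\phi=\pm1$, and the exchange of the two factors is an isometry of determinant $-1$. The standard double covering $SL_2\times SL_2\to SO_4$ is étale, hence surjective on $R$-points. So there are $A,B\in SL_2(R)$ such that either $a'_i\otimes b'_i=Aa_i\otimes Bb_i$ for all $i$, or $a'_i\otimes b'_i=Ab_i\otimes Ba_i$ for all $i$. In the first case $a'\sim a$, and in the second $a'\sim b$. ∎

## 2. Stable bundles: two technical lemmas

In this section $\xi$ is a stable rank 2 bundle on $C$ of determinant $\omega_C$.

**(2.1) LEMMA.** *For a general $l\in\operatorname{Pic}^1(C)$:*

*(1) $h^0(\xi(-l))=h^1(\xi(l))=0$ and $h^0(\xi(l))=2$;*

*(2) for all $p,q\in C$, no line subbundle of $\xi(p+q-l)$ has two independent sections.*

*Proof.* If $Y$ is a proper irreducible closed subset of some $\operatorname{Pic}^n(C)$, then $\dim(Y+C)=\dim Y+1$. Otherwise $Y+x=Y+C$ for all $x\in C$, and $Y$ would be invariant under $C-C$, which generates $J$.

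For $k\geq 1$ consider the closed set
$$A_k=\{L\in\operatorname{Pic}^k(C):h^0(\xi(-L))>0\}.$$
We have $W_k-A_k\subset\Theta_\xi\ne J$. Applying the previous remark $k$ times gives
$$\dim A_k\le g-1-k .$$
The case $k=1$, together with (1.2), proves (1).

Now let $M\subset\xi(p+q-l)$ be a line subbundle of degree $d$ with $h^0(M)\ge2$. Then $M+l-p-q\in A_{d-1}$, and stability gives $d\le g-1$. Thus
$$l\in A_{d-1}-W^1_d+W_2\qquad\text{for some } d \text{ with } 3\le d\le g-1.$$
By (1.3), each of these closed sets has dimension at most $(g-d)+(d-3)+2=g-1$. A general $l$ avoids them. ∎

**(2.2) LEMMA.** *The divisor $\Theta_\xi$ contains no translate of $\Theta$, and it is reduced.*

*Proof.* Suppose $\Theta_L\subset\Theta_\xi$. Choose $l$ general, so that (2.1) holds and $L+l=\mathcal O_C(q_1+\dots+q_g)$ with distinct points $q_i$. Fix $i\ne j$ and put $m=q_i+q_j-l$.

For every $x\in C$ the class $L+x-m$ is effective, so $x-m\in\Theta_\xi$. By (1.2), $h^0(\xi(m-x))>0$ for every $x$. If $h^0(\xi(m))$ were 2, the sections of $\xi(m)$ would be dependent at every point. They would then lie in a line subbundle, against (2.1)(2). So (1.2) gives
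$$h^0(\xi(l-q_i-q_j))=h^0(\xi(m))-2>0 .$$

Thus any two of the subspaces $H^0(\xi(l-q_i))$ of the 2-dimensional space $H^0(\xi(l))$ have non-zero intersection. Those that are proper are therefore one and the same line, so all of them contain a common non-zero vector. This vector is a section of $\xi(l-\sum q_i)=\xi(-L)$. Since $\deg L=g-1$, this contradicts stability.

Next suppose $\Theta_\xi=2Y+Y'$, with $Y$ a prime divisor and $Y'\ge0$. The hermitian form of $\mathcal O_J(\Theta-Y)$ is half that of $\mathcal O_J(Y')$, so it is positive semidefinite. Such a class is pulled back from a polarization on a quotient of $J$, possibly a point [BL, §3.3]. It is therefore the class of a divisor $Y''\ge0$.

The effective divisor $Y+Y''$ is algebraically equivalent to the principal polarization $\Theta$, so it is a translate of $\Theta$. As $\Theta$ is irreducible, $Y$ itself is that translate. This contradicts the first part. ∎

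**(2.3) DEFINITION.** A line bundle $l\in \operatorname{Pic}^1(C)$ is *good* for $\xi$ if it satisfies (2.1) and the section $\delta_{\xi,l}$ of $\omega_C(2l)$ has $2g$ simple zeros.

A general $l$ is good. Indeed, $\Theta_\xi$ is reduced, so by transversality of a general translate [K] the curve $l-C$ avoids $\operatorname{Sing}\Theta_\xi$ and meets $\Theta_\xi$ transversally. By (1.5)(1), the zeros of $\delta_{\xi,l}$ are then simple.

## 3. Geometry of the theta divisor: the fixed and the moving configuration

Let $\xi$ be an $R$-bundle, let $l$ be good for $\bar\xi$, and let
$$D=p_1+\dots+p_{2g}$$
be the divisor of $\delta_{\bar\xi,l}$. We assume that the zero scheme of $\delta_{\xi,l}$ is the constant divisor $D\times\operatorname{Spec}R$. This is automatic for $R=\mathbf C$. We fix a generator of each line $\omega_C(2l)_{p_i}$, independently of $\xi$.

Put $U=H^0(\xi(l))$, and consider the evaluation map
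$$U\otimes_R\mathcal O_{C_R}\longrightarrow\xi(l).$$
It is an isomorphism outside $D$. At $p_i$ its determinant is a unit times a local parameter $z$ of $C$. So one entry of its matrix is a unit, and in suitable local frames the matrix is $\operatorname{diag}(1,z)$.

Hence $\xi(l)_{p_i}$ has a basis $v_i,w_i$ such that
$$s(p_i)=a_i(s)\,v_i\qquad\text{for all } s\in U,$$
where $a_i\in U^*$ and $\bar a_i\ne0$. We scale $w_i$ so that $v_i\wedge w_i$ is the fixed generator. We call $a=(a_i)$ the *fixed configuration*. It consists of the Tyurin parameters of $\xi(l)$.

**(3.1) PROPOSITION.** *The bundle $\xi$ is determined up to isomorphism by $l$, the points $p_i$, and the equivalence class of $a$.*

*Proof.* By the local form $\operatorname{diag}(1,z)$, the transpose of the evaluation map identifies $\xi(l)^*$ with the sheaf of sections $f$ of $U^*\otimes_R\mathcal O_{C_R}$ such that $f(p_i)\in Ra_i$ for all $i$. ∎

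Now take $y\in C-D$. Let $V=H^0(\xi(l+y))$, viewed as the module of sections of $\xi(l)$ with at most a simple pole at $y$. Since $H^1(\xi(l))=0$, the quotient $V/U=\xi(l+y)_y$ is free of rank 2. For $s\in V$ write
$$s(p_i)=\tilde a_i(s)\,v_i+b_i(s)\,w_i .$$
The linear form $\tilde a_i$ extends $a_i$. The form $b_i$ vanishes on $U$, so $b_i\in(V/U)^*$. We call $b=b(y)=(b_i)$ the *moving configuration*. By (3.3) below, it is a configuration for general $y$. Both constructions commute with reduction.

**(3.2) PROPOSITION.** *In a basis of $V$ extending a basis of $U$,*
$$\delta_{\xi,l+y}(p_i,p_j)=-[a_i,a_j]\,[b_i,b_j].$$

*Proof.* The left side is the determinant with rows $\tilde a_i,b_i,\tilde a_j,b_j$. After exchanging the two middle rows, the matrix becomes
$$\begin{pmatrix}a_i&*\\ a_j&*\\ 0&b_i\\ 0&b_j\end{pmatrix},$$
which is block triangular. ∎

For the rest of this section $R=\mathbf C$. The space $H^0(\xi(l-p_i))=\operatorname{Ker}a_i$ is a line. So by (1.2),
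$$h^0(\xi(p_i-l))=1 .$$
Let $\sigma_i$ be a non-zero section of $\xi(p_i-l)$, and let $L_i\subset\xi$ be the line subbundle it defines.

Since $h^0(\xi(-l))=0$, we have $\sigma_i(p_i)\neq0$. For the same reason, $\sigma_i$ and $\sigma_j$ are independent in $H^0(\xi(p_i+p_j-l))$ when $i\ne j$. By (2.1)(2), *the subbundles $L_1,\dots,L_{2g}$ are pairwise distinct*.

**(3.3) LEMMA.** *For general $y$, the form $b_i$ on $V/U=\xi(l+y)_y$ is non-zero, and its kernel is the fibre of $L_i(l+y)$. Hence $b(y)$ is a configuration of $2g$ distinct points, equivalent to that of the lines $L_{i,y}\subset\xi_y$.*

*Proof.* For $s\in V$, the product $s\wedge\sigma_i$ is a section of $\omega_C(p_i+y)$, and its two residues add up to zero. So the linear forms
$$s\mapsto s(p_i)\wedge\sigma_i(p_i)\qquad\text{and}\qquad s\mapsto s(y)\wedge\sigma_i(y)$$
agree up to a non-zero factor. Here the values are taken in the fibres of $\xi(l+y)$ and $\xi(p_i-l)$.

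The second form vanishes on $U$, hence so does the first. This means that $v_i\wedge\sigma_i(p_i)=0$. As $\sigma_i(p_i)\ne0$, the first form is a non-zero multiple of $b_i$. It now suffices to take $y$ such that the $\sigma_i(y)$ are non-zero and the lines $L_{i,y}$ are distinct. ∎

The next statement is the main step of the proof.

**(3.4) THEOREM.** *Some cross-ratio of four of the lines $L_{i,y}$ is a non-constant rational function of $y$. Consequently, for any given configuration $c$, we have $b(y)\not\sim c$ for general $y$.*

*Proof.* Suppose all the cross-ratios are constant. Choose rational sections $e_1,e_2$ of $\xi$ such that $e_1$, $e_2$, $e_1+e_2$ span $L_1$, $L_2$, $L_3$ at the generic point. Then every $L_i$ is generically spanned by an element $\tau_i$ of
$$P=\mathbf Ce_1\oplus\mathbf Ce_2 .$$

Let $N$ be the smallest divisor, not necessarily effective, such that $P\subset H^0(\xi(N))$. Put $d=\deg N$. As sections of $\xi(N)$, the elements of $P$ have no common zero. Let $Z_i$ be the divisor of zeros of $\tau_i$.

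The $L_i$ are distinct, so any two of the $\tau_i$ form a basis of $P$. Hence the $Z_i$ are pairwise disjoint, and each is contained in the divisor of the non-zero section $e_1\wedge e_2$ of $\omega_C(2N)$. Therefore
$$\sum_{i=1}^{2g}\deg Z_i\le 2g-2+2d. \tag{3.5}$$

Let $Y_i$ be the divisor of zeros of $\sigma_i$. Computing $L_i$ from $\tau_i$ and from $\sigma_i$ gives $Z_i-N=L_i=l-p_i+Y_i$ in $\operatorname{Pic}(C)$. That is,
$$N+Y_i=Z_i+p_i-l. \tag{3.6}$$

We draw two conclusions from (3.6).

First, $\deg Z_i=d+\deg Y_i\ge d$. So (3.5) gives $2gd\le 2g-2+2d$, that is, $d\le1$.

Second, $Z_i\neq0$. Otherwise the 2-dimensional space $P$ would embed in $H^0(\xi(N+Y_i))\cong H^0(\xi(p_i-l))$, which has dimension one. So (3.5) gives $2g\le 2g-2+2d$, that is, $d\ge1$.

Thus $d=1$. By (3.5) each $Z_i$ is a single point $z_i$, and so $Y_i=0$. By (3.6), all the divisors $p_i+z_i$ belong to the linear system $|N+l|$ of degree 2. They are not all equal, because there are more than two points $p_i$. Hence $C$ is hyperelliptic, a contradiction.

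The last assertion follows from (3.3), since a non-constant rational function takes each value only finitely many times. ∎

**(3.7) REMARK.** The situation reached at the end of this proof does occur on a hyperelliptic curve, with $N+l=g^1_2$. There a section of $\xi(p_i-l)$, multiplied by the equation of the point conjugate to $p_i$, lies in $H^0(\xi(g^1_2-l))$. For general $l$ this space has dimension 2.

## 4. Proof of the main theorem

Let $x\in X$ be the non-stable point defined by $L\oplus(\omega_C-L)$, and suppose
$$\theta(x')=\theta(x)=\Theta_L+\Theta_{\omega_C-L}.$$
By (2.2), $x'$ is not stable either. The components of this divisor determine the pair $\{L,\omega_C-L\}$, so $x'=x$.

It remains to separate stable points, and tangent vectors at stable points. We treat the two problems together.

CASE (A). $R=\mathbf C$, and $\xi,\xi'$ are stable bundles with the same image under $\theta$.

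CASE (B). $R=\mathbf C[\epsilon]/(\epsilon^2)$, and $\xi$ is the trivial deformation of a stable bundle. The bundle $\xi'$ is the deformation of the same stable bundle given by a vector in the kernel of $d\theta$.

In both cases $\xi$ and $\xi'$ are $R$-bundles, and $\Theta_\xi=\Theta_{\xi'}$ by (1.1). It suffices to prove that $\xi'\cong\xi$. In case (B) this says that the tangent vector is zero, since the automorphisms of a stable bundle are scalars.

*Choice of $l$ and $y$.* Take $l$ good for both $\bar\xi$ and $\bar\xi'$. Since $\xi=\bar\xi\otimes R$, the zero scheme of $\delta_{\xi,l}$ is a constant divisor $D\times \operatorname{Spec}R$. By (1.5)(2), $\delta_{\xi',l}$ has the same zero scheme. So Section 3 applies to both bundles, with the same points $p_i$ and the same generators. It gives $a,b$ for $\xi$ and $a',b'$ for $\xi'$.

By (3.3) and (3.4), we can choose $y$ so that $\bar b$ and $\bar b'$ are configurations of distinct points and
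$$\bar b\not\sim\bar a,\qquad \bar b\not\sim\bar a' . \tag{4.1}$$
We choose bases, so that all four configurations lie in $R^2$.

*The tensors $\bar a_i\otimes\bar b_i$ span $\mathbf C^2\otimes\mathbf C^2$.* If not, the $2g$ points $(\bar a_i,\bar b_i)$ of $\mathbf P^1\times\mathbf P^1$ lie on a curve of type $(1,1)$.

If this curve is smooth, it is the graph of a projectivity. Then $\bar b\sim\bar a$, against (4.1).

Otherwise the curve is $(\{\alpha\}\times\mathbf P^1)\cup(\mathbf P^1\times\{\beta\})$. The $\bar b_i$ are distinct, so the second line contains at most one of our points. Then $2g-1$ of the forms $\bar a_i$ are proportional, and a non-zero section of $\bar\xi(l)$ vanishes at $2g-1$ of the $p_i$. This gives a line subbundle of $\bar\xi$ of degree at least $2g-2$, against stability.

*Conclusion.* Since these tensors span, their Gram matrix $\big([\bar a_i,\bar a_j][\bar b_i,\bar b_j]\big)$ is non-zero. So $\delta_{\bar\xi,l+y}\ne0$ by (3.2). By (1.5)(2), $\delta_{\xi',l+y}=u\,\delta_{\xi,l+y}$ for a unit $u\in R$. Evaluating at $(p_i,p_j)$ and using (3.2) again, we get
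$$[a'_i,a'_j][b'_i,b'_j]=u\,[a_i,a_j][b_i,b_j]\qquad\text{for all } i,j .$$
By (1.7), either $a'\sim a$ or $a'\sim b$. The second possibility is excluded by (4.1). Hence $a'\sim a$, and $\xi'\cong\xi$ by (3.1). This proves Theorem (0.1). ∎
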